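\documentclass[11pt, reqno, a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem*{conj}{Conjecture}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Tang--Zhang Conjecture]{The Tang--Zhang conjecture for high degree polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P$ be a polynomial of degree $n$ whose zeros lie in the closed unit disk, let $a$ be
one of them, and let $\zeta_1,\dots,\zeta_{n-1}$ be the zeros of $P'$. Strengthening
Sendov's conjecture, Tang and Zhang conjectured that $\sum|a-\zeta_j|^{-\lambda}\ge n-1$
for every $\lambda\ge1$. This is known for $\lambda\ge2$. We prove it down to the optimal
exponent $\lambda=1$ whenever $n>10^6$, and we find the two families of extremal
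polynomials. In every degree we prove that $\sum|a-\zeta_j|^{-1}>n-6$, and that the
conjecture holds from an absolute exponent $\lambda_0<2$ on.
\end{abstract}

\maketitle

\section{Introduction}

We study the following conjecture of Tang and Zhang \cite[Conjecture 1.10]{TZ}, where a
term with zero denominator counts as $+\infty$.

\begin{conj}
Let $P$ be a complex polynomial of degree $n\ge2$ with all its zeros in the closed unit
disk, and let $\zeta_1,\dots,\zeta_{n-1}$ be the zeros of $P'$, with multiplicity. For
every zero $a$ of $P$ and every $\lambda\ge1$,
\begin{equation}\label{TZ}
\sum_{j=1}^{n-1}\frac1{|a-\zeta_j|^{\lambda}}\ge n-1 .
\end{equation}
\end{conj}

The statement gets stronger as $\lambda$ decreases. Its limit $\lambda\to\infty$ is
Sendov's conjecture, $\min_j|a-\zeta_j|\le1$. D\'egot \cite{De} proved the latter for
$n\ge N(|a|)$, Tao \cite{Ta22} removed the dependence on $a$, and Mazur \cite{Ma} settled
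all degrees in 2026; see \cite{Ta26,BM} for simpler accounts. Proofs of Borcea's
$2$-variance conjecture \cite{BF,ZhB}, of Schmeisser's conjecture \cite{ZhS} and of
Miller's refinement \cite{Mi} have followed. The closest result to ours is due to
Zhang \cite{Zh}, who proved \eqref{TZ} for $\lambda\ge2$.

In this paper we prove \eqref{TZ} for all $\lambda\ge1$ when $n>10^6$. Thus the harmonic
mean of the distances $|a-\zeta_j|$, and not only the smallest of them, is at most $1$.
We also obtain two results valid in all degrees. We do not prove the whole conjecture:
finitely many degrees are left. The precise statements are in Section \ref{main}.

The exponent $1$ brings a new difficulty. Equality holds not only for $z^n-1$ but also for
$(z-1)(z+1)^{n-1}$, where one term makes up about half of the sum, so the second moment
used in \cite{Zh} is no longer bounded. We keep from \cite{Ma,Ta26} the variables
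$1/(a-\zeta_j)$, the evaluation of $P$ at $0$ and at $1/a$, and an integration by parts;
evaluation at a reflected point already appears in \cite{De}. The new step is to compare
the resulting identity with the same identity for the \emph{moduli} of the numbers
$\zeta_j/(\zeta_j-a)$. This was suggested by the non-vanishing of diagonally dominant
permanents \cite{Ba}. Assuming that the conjecture fails, we bound above and below the
amount $\Delta$ by which the sum of these moduli falls short of $n-1$. The two bounds are
incompatible. No computer verification is involved.

\section{Background}

For $x_1,\dots,x_m\in\mathbb C$ put $F(t)=\prod_{j=1}^m(1-t+tx_j)$. Subscripts on such a
product denote \emph{omitted} factors: $F_l$ lacks the factor of index $l$, and $F_{jk}$
those of indices $j$ and $k$. The next identity is a variant of the origin identity of
\cite{Ta26,Zh}. As in the centred estimate of \cite{Zh}, its remainder vanishes when the
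$x_j$ coincide.

\begin{proposition}\label{ident}
If $\mu=\frac1m\sum x_j$, then
\[
1=\mu F(1)+(m+1)(1-\mu)\int_0^1F\,dt+\frac1m\sum_{j<k}(x_j-x_k)^2\int_0^1tF_{jk}\,dt .
\]
\end{proposition}

\begin{proof}
We have
\begin{align*}
\big((1-t+t\mu)F\big)'+(m+1)(1-\mu)F&=t\sum_j(x_j-1)(\mu-x_j)F_j\\
&=\frac tm\sum_{j\ne k}(x_j-1)(x_k-x_j)(1-t+tx_k)F_{jk}.
\end{align*}
The terms $(j,k)$ and $(k,j)$ add up to $-(x_j-x_k)^2F_{jk}$. Now integrate.
\end{proof}

\begin{proposition}[Defect inequality \cite{Ta26,BM}]\label{defect}
If $c_1,\dots,c_m\in[0,1]$, then
\[
\sum_l(1-c_l^2)\prod_{i\ne l}c_i\le1-\prod_ic_i^2 .
\]
\end{proposition}

\begin{proof}
Use induction and $(1-c^2)d+(1-d^2)c=(c+d)(1-cd)\le1-c^2d^2$.
\end{proof}

The following theorem is used only in Corollary \ref{lambda0}.

\begin{theorem}[Zhang \cite{Zh}]\label{zhang}
Inequality \eqref{TZ} holds for $\lambda=2$ and all $n\ge2$, with equality only if
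$P=c(z^n-\omega)$ with $|\omega|=1$.
\end{theorem}

We now deal with zeros on the unit circle. The inequality comes from an identity of Meir
and Sharma \cite{MS}; we add the equality cases.

\begin{theorem}\label{boundary}
If $|a|=1$, then \eqref{TZ} holds for $\lambda=1$. For $n\ge4$, equality holds exactly
when $P$ is a constant multiple of $z^n-a^n$ or of $(z-a)(z+a)^{n-1}$.
\end{theorem}

\begin{proof}
We may assume that $a=1$ is a simple zero. Let $m=n-1$, $q_j=1/(1-\zeta_j)$ and
$w_k=1/(1-z_k)$, where the $z_k$ are the other zeros. Then
\[
P(1+X)=P'(1)X\prod(1+w_kX),\qquad P'(1+X)=P'(1)\prod(1+q_jX).
\]
Hence the elementary symmetric means $E_k=e_k/\binom mk$ satisfy $E_k(q)=(k+1)E_k(w)$.
Since $\Re w_k\ge\frac12$, we get $\sum|q_j|\ge2\sum\Re w_k\ge m$.

In case of equality, the $q_j$ are positive and the $w_k-\frac12$ are purely imaginary.
The numbers $E_k(w-\frac12)$ are then real, so they vanish for odd $k$. Put
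$\tau=E_2(w-\frac12)$ and $v_j=q_j-\frac12$; by the Gauss--Lucas theorem, $v_j\ge0$. The
first three means of $q$ are $1$, $\frac34+3\tau$, $\frac12+6\tau$, so those of $v$ are
$\frac12$, $3\tau$, $\frac32\tau$. Thus $E_3(v)=E_1(v)E_2(v)$, that is,
\[
0=(m-2)e_1(v)e_2(v)-3m\,e_3(v)=\sum_{j<k}(v_j-v_k)^2\sum_{l\ne j,k}v_l .
\]
So either the $v_j$ are all equal or only one of them is nonzero. This means
$q=(1,\dots,1)$ or $q=(\frac n2,\frac12,\dots,\frac12)$. These are the values for the two
stated polynomials, and $q$ determines $P$ up to a constant factor.
\end{proof}

\section{Notations}

Let $m=n-1$, and write
\[
P(z)=(z-a)\prod_{k=1}^m(z-z_k),\qquad P'(z)=n\prod_{j=1}^m(z-\zeta_j),
\]
where $|z_k|\le1$, and so $|\zeta_j|\le1$. Except in Section \ref{main}, we assume that
\begin{equation}\tag{H}\label{H}
0\le a<1\qquad\text{and}\qquad\sum_{j=1}^m\frac1{|a-\zeta_j|}\le m .
\end{equation}
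Put $b=1-a^2$ and $L=m(1-a)$, so that $b\le2L/m$. Define
\begin{gather*}
q_j=\frac1{a-\zeta_j},\qquad x_j=1-aq_j=-\zeta_jq_j,\qquad
u_j=|a+bq_j|=\left|\frac{1-a\zeta_j}{a-\zeta_j}\right|,\\
r_j=|q_j|,\qquad s_j=|x_j|,\qquad\delta_j=r_j-s_j\ge0 .
\end{gather*}
We order the indices so that $s_1\ge\dots\ge s_m$, and set
\[
\Delta=m-\sum s_j,\qquad R=\max r_j,\qquad\Pi=\prod r_j=e^{-\Lambda},\qquad
\kappa=\Big|\frac1m\sum q_j\Big| .
\]
From \eqref{H} and $r_j\ge\frac12$ we get $\kappa\le1$, $\sum\delta_j\le\Delta$, and
\begin{equation}\label{basic}
R\le\frac{m+1}2,\qquad0\le\sum(r_j-1-\log r_j)\le\Lambda\le m\log2 .
\end{equation}

Let $F$ be the product attached to these $x_j$. We compare it with
\[
\Phi=\prod\phi_j,\qquad\phi_j(t)=1-t+ts_j\ \ge\ f_j(t):=|1-t+tx_j|\qquad(0\le t\le1).
\]
Note that $\sum\phi_j\le m$, hence $\Phi\le1$. Integrals without limits are taken over
$t\in[0,1]$. Finally, put
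\[
I=\int\Phi,\qquad\eta=\max(s_1-1,0),\qquad\beta=\Delta+\eta,\qquad
g(t)=\frac{\Phi(t)}{1+\eta t}.
\]
Apart from the Gauss--Lucas theorem, the position of the zeros is used only through the
next statement, a form of the polar and origin inequalities of \cite{Ma,Ta26}.

\begin{theorem}\label{two}
With $\sigma=\frac1m\sum s_j$, we have
\begin{gather}
\prod u_j\ge1+L,\label{polar}\\
1\le a\kappa\Pi+\sigma\Phi(1)+\frac1m\sum_{j<k}|x_j-x_k|^2\int t|F_{jk}| .\label{origin}
\end{gather}
\end{theorem}

\begin{proof}
Computing $P'/P$ at $1/a$ gives the following identity, which is trivial for $a=0$:
\[
n\prod(1-a\zeta_j)=\Big(1+b\sum\frac1{1-az_k}\Big)\prod(1-az_k).
\]
Divide it by $n\prod(a-\zeta_j)=\prod(a-z_k)$. Since $|1-az_k|\ge|a-z_k|$ and
$\Re\frac1{1-az_k}\ge\frac1{1+a}$, we obtain \eqref{polar}.

Next, $F(t)=P'(a-at)/P'(a)$, so $\int F=\prod(-z_k)/P'(a)$. As $|P'(a)|=n/\Pi$, this
gives $n|\int F|\le\Pi$. Now \eqref{origin} follows from Proposition \ref{ident}, where
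$|1-\mu|=a\kappa$ and $|\mu|\le\sigma$.
\end{proof}

\section{Lemmas}

This section collects the auxiliary estimates. They are proved in Section \ref{proofs}.

\begin{lemma}\label{lu}
For every $j$,
\[
u_j^2-1=b(r_j^2-s_j^2)\le2br_j\delta_j,\qquad0\le\log u_j\le br_j\delta_j,\qquad
u_j\le1+2\delta_j .
\]
Moreover $\Delta>0$, $L\le e^{2\Delta}-1$ and $R\ge m/(e^{2\Delta}-1)$.
\end{lemma}

\begin{lemma}\label{lhalf}
If $L\le1$, then $\sum_{k\ge2}\delta_k\ge\frac12$.
\end{lemma}

\begin{lemma}\label{lmom}
We have $I\ge1/(\Lambda+\Delta+2)$, $g'\le-\beta g$ on $[0,1]$, and
\[
\int tg\le\frac I{\beta+\eta},\qquad\int t^2g\le\frac2\beta\int tg,\qquad
\int t\Phi\le\frac{3I}{2\beta},\qquad\int t^2\Phi\le\frac{4I}{\beta^2}.
\]
\end{lemma}

Passing from the $s_j$ to the $x_j$ enlarges the differences in \eqref{origin} but shrinks
the products. We measure the two effects separately.

\begin{definition}
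Let $\alpha_{jk}=|x_j-x_k|^2-(s_j-s_k)^2\in[0,4s_js_k]$. For $J\subset\{1,\dots,m\}$ put
\[
W_J^+=\frac tm\sum_{\substack{j<k\\ j,k\in J}}\alpha_{jk}|F_{jk}|,\qquad
W^-=\frac tm\sum_{j<k}(s_j-s_k)^2\big(\Phi_{jk}-|F_{jk}|\big)\ge0 .
\]
We write $W^+$ when $J=\{1,\dots,m\}$.
\end{definition}

\begin{lemma}\label{lpoint}
For $0<t<1$ put $d_l=2(s_l-\Re x_l)$, $c_l=f_l/\phi_l$, and
\[
\omega_l=(1-c_l^2)\prod_{i\ne l}c_i,\qquad
\varrho_l=\frac tm\sum_{\substack{j<k\\ j,k\ne l}}\frac{(s_j-s_k)^2}{\phi_j\phi_k}.
\]
Then $\sum\omega_l\le1$, $\ W^-\ge\frac12\Phi\sum_l\varrho_l\omega_l$, and
\[
W_J^+\le t\sum_{l\in J}d_l|F_l|=\Phi\sum_{l\in J}\Big(1+\frac{ts_l}{1-t}\Big)\omega_l
\le4m\Phi .
\]
\end{lemma}

\begin{lemma}\label{lint}
If $\Delta\ge5$, then $\int W^+\le3.8\,I$. If $\Delta\ge1$ and $\beta\ge40$, then
$\int W^+\le(2.5+9/\beta)I$.
\end{lemma}

\begin{lemma}\label{lcancel}
Let $m\ge10^6$ and $J\ne\emptyset$. Suppose that for each $l\in J$ there is an index
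$i\ne l$ with $s_i\ge3\sqrt m$. Then $\int(W_J^+-W^-)\le0.3/m$.
\end{lemma}

The last lemma is a second moment estimate of the kind used in \cite{Zh}.

\begin{lemma}\label{lvar}
Let $m\ge2$ and $a>0$. Put $\varepsilon=1-a\kappa\Pi>0$, $K=\max_{j<k}\int t|F_{jk}|$, and
\[
A=\sum(r_j-1)^2,\quad B=\sum(r_j^2-s_j^2),\quad Z=a^2\sum r_j^2,\quad
\rho=\Big(\frac1m\sum s_j^2\Big)^{1/2}.
\]
Then:
\begin{enumerate}
\item[(i)] $\varepsilon\le\rho^{m+1}+ZK(2\varepsilon+A/m)$;
\item[(ii)] $B\ge\frac2b\log(1+L)\ge\frac mL\log(1+L)$;
\item[(iii)] $\rho^2\le1-(B-A)/m\le A/m+m\varepsilon/2$;
\item[(iv)] if $B\ge A$, then $ZK\le16e/Z+4e^{1-(B-A)/4}$.
\end{enumerate}
\end{lemma}

\section{Upper Estimation of $\Delta$}

\begin{theorem}\label{compare}
In every degree, $\ \Delta I\le a\kappa\Pi+\int(W^+-W^-)$.
\end{theorem}

\begin{proof}
Proposition \ref{ident}, applied to $s_1,\dots,s_m$, reads
\[
1=\sigma\Phi(1)+\frac{m+1}m\,\Delta I+\frac1m\sum_{j<k}(s_j-s_k)^2\int t\Phi_{jk}.
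\]
Subtract this from \eqref{origin}.
\end{proof}

\begin{cor}\label{big}
In every degree, $\Delta\ge5$ implies $\Lambda<2.02$ and $a\kappa\ge\frac16$.
\end{cor}

\begin{proof}
Theorem \ref{compare} and Lemmas \ref{lmom} and \ref{lint} give
\[
a\kappa e^{-\Lambda}\ge\frac{\Delta-3.8}{\Lambda+\Delta+2}\ge\frac{1.2}{\Lambda+7}.
\]
The function $1.2e^\Lambda/(\Lambda+7)$ is increasing. It exceeds $\frac16$ at $0$ and
exceeds $1$ at $2.02$.
\end{proof}

\begin{theorem}\label{five}
If $m\ge10^6$, then $\Delta<5$.
\end{theorem}

\begin{proof}
Suppose that $\Delta\ge5$, and use the notation of Lemma \ref{lvar}. By Corollary
\ref{big} and \eqref{basic}, $R\le4.6$ and $Z\ge ma^2\kappa^2\ge m/36$. The quotient
$(r-1)^2/(r-1-\log r)$ increases with $r$ and is below $6.25$ at $r=4.6$. Hence
$A\le6.25\Lambda\le13$. Since $\Lambda\le2.4(1-e^{-\Lambda})$ on $[0,2.02]$, we also have
$A\le15\varepsilon$.

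Lemma \ref{lvar}(ii) gives $B\ge2\log(m/2)\ge26.2$: use its first bound if $a\le\frac12$,
and its second, which decreases with $L$, if $a\ge\frac12$. So $B-A\ge13.2$, and (iv)
gives $ZK\le0.41$.

We claim that $\rho^{m+1}\le0.01\varepsilon$. If $a\le\frac45$, then
$\varepsilon\ge\frac15$, while $\rho^{m+1}\le e^{-6.6}<0.002$ by (iii). If $a\ge\frac45$,
then (ii) gives $B\ge5\log(m/5)$, so $B-A\ge3\log m$. By (iii), $\rho^{m-1}\le m^{-1.4}$
and $\rho^2\le m\varepsilon$, and the claim follows.

Now (i) yields $\varepsilon\le0.01\varepsilon+0.41(2+15/m)\varepsilon<\varepsilon$, a
contradiction.
\end{proof}

\begin{theorem}\label{upper}
If $m\ge10^6$, then $s_2<3\sqrt m$ and $\Delta\le2.22-2r_1/m$.
\end{theorem}

\begin{proof}
By Theorem \ref{five} and Lemma \ref{lu}, $R\ge10^6e^{-10}>45$. So $\Lambda\ge40$ by
\eqref{basic}, and Lemma \ref{lmom} gives $\Pi\le(\Lambda+7)e^{-\Lambda}I\le0.001I$.
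Theorem \ref{compare} becomes
\begin{equation}\label{key}
(\Delta-0.001)I\le\int(W^+-W^-).
\end{equation}
Since $R\le s_1+\Delta$, we have $\beta\ge R-1\ge44$. Lemma \ref{lint} and \eqref{key}
give $\Delta\le2.501+9/\beta$, which is trivially true if $\Delta<1$. Thus $\Delta<2.71$.
Lemma \ref{lu} then gives $\beta\ge4000$, and therefore $\Delta\le2.51$. Using Lemmas
\ref{lu} and \ref{lmom} again, together with \eqref{basic}, we get
\[
s_1\ge R-\Delta\ge\frac m{152}\ge\max(3\sqrt m,\,6500),\qquad
I\ge\frac1{m\log2+5}\ge\frac{1.44}m .
\]
In particular, the bound in Lemma \ref{lcancel} is at most $0.21I$.

If $s_2\ge3\sqrt m$, that lemma applies to $J=\{1,\dots,m\}$, and \eqref{key} gives
$\Delta\le0.211$. This is impossible, because $e^{2\Delta}\ge1+m/R\ge2$. Hence
$s_2<3\sqrt m$.

Lemma \ref{lcancel} does apply to $J=\{2,\dots,m\}$, so only the pairs $(1,k)$ remain to
be estimated. Let $S=\sum_{k\ge2}s_k/\phi_k$. The function $s\mapsto s/(1-t+ts)$ is
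concave and increasing, so
\begin{equation}\label{jensen}
\sum_{k=1}^m\frac{s_k}{\phi_k}\le m .
\end{equation}
Also $(1-t)S\le m-s_1$, hence $S\le m-s_1+mt$. Since $\alpha_{1k}\le4s_1s_k$ and
$|F_{1k}|\le g/\phi_k$, Lemma \ref{lmom} gives
\begin{align*}
\int(W^+-W_J^+)&\le4s_1\int\Big(1-\frac{s_1}m+t\Big)tg\\
&\le\frac{2s_1}{s_1-1}\Big(1-\frac{s_1}m+\frac2{s_1-1}\Big)I
\le\Big(2.001-\frac{2r_1}m\Big)I .
\end{align*}
The last step uses $s_1\ge6500$ and $r_1\le s_1+2.51$. By \eqref{key},
$\Delta\le0.001+0.21+2.001-2r_1/m$.
\end{proof}

\section{Lower Estimation of $\Delta$}

At this stage a single critical point is much closer to $a$ than all the others. We show
that it has to supply almost all of the product in \eqref{polar}.

\begin{theorem}\label{lower}
Let $m\ge10^6$, $s_2<3\sqrt m$ and $\Delta\le2.22$. Then
\[
\frac{2r_1}m\ge0.919\qquad\text{and}\qquad\Delta\ge1.33 .
\]
\end{theorem}

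\begin{proof}
For $k\ge2$ we have $r_k\le3\sqrt m+2.22\le0.00301m$. By Lemma \ref{lu},
\[
\sum_{k\ge2}\log u_k\le\frac{2L}m\cdot0.00301m\cdot2.22\le0.0134L .
\]
With \eqref{polar} this gives
\[
(1+L)e^{-0.0134L}\le u_1\le1+2\Delta\le5.44 .
\]
The left side is log-concave in $L$ and exceeds $5.44$ at $L=5$ and at $L=84$. Since
$L\le e^{4.44}-1<84$, we must have $L<5$. Therefore
\[
u_1\ge(1+L)(1-0.0134L)\ge1+0.919L .
\]
As $u_1\le1+br_1\le1+2Lr_1/m$, the first inequality follows.

By \eqref{basic}, $br_1\le L(1+1/m)$, so Lemma \ref{lu} gives
\[
\delta_1\ge\frac{u_1^2-1}{2br_1}\ge0.918+0.42L .
\]
If $L\ge1$, then $\Delta\ge\delta_1\ge1.33$. If $L\le1$, Lemma \ref{lhalf} gives
$\Delta\ge0.918+0.5$.
\end{proof}

\section{Main Result and Conclusion}\label{main}

In this section $P$ is any polynomial of degree $n\ge2$ with all its zeros in the closed
unit disk, and $a$ is any of its zeros. In the proofs we make $P$ monic and rotate so that
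$0\le a\le1$.

\begin{theorem}\label{mainthm}
If $n>10^6$, then
\[
\sum_{j=1}^{n-1}\frac1{|a-\zeta_j|}\ge n-1,
\]
and so \eqref{TZ} holds for every $\lambda\ge1$. Equality holds in the display if and only
if $|a|=1$ and $P$ is a constant multiple of $z^n-a^n$ or of $(z-a)(z+a)^{n-1}$.
\end{theorem}

\begin{proof}
Under \eqref{H}, Theorems \ref{upper} and \ref{lower} would give
$1.33\le\Delta\le2.22-0.919=1.301$. So the inequality is strict when $a<1$. The case
$a=1$ is Theorem \ref{boundary}. Larger exponents follow by the power mean inequality.
\end{proof}

\begin{remark}
The exponent cannot be lowered. For $n\ge3$ and $0<\lambda<1$, the polynomial
$(z-1)(z+1)^{n-1}$ gives at $a=1$ the sum $(n/2)^\lambda+(n-2)2^{-\lambda}$, which is less
than $n-1$ by strict concavity.
\end{remark}

\begin{theorem}\label{additive}
For every $n\ge2$, $\ \sum_{j=1}^{n-1}|a-\zeta_j|^{-1}>n-6$.
\end{theorem}

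\begin{proof}
Otherwise $a<1$ by Theorem \ref{boundary}, and \eqref{H} holds with $\sum r_j\le m-5$.
Then $\Delta\ge5$ and $\Lambda\ge\sum(1-r_j)\ge5$, contrary to Corollary \ref{big}.
\end{proof}

\begin{cor}\label{lambda0}
There is an absolute constant $\lambda_0<2$ such that \eqref{TZ} holds for all $n\ge2$
and all $\lambda\ge\lambda_0$.
\end{cor}

\begin{proof}
By Theorem \ref{mainthm}, it suffices to find an exponent below $2$ for each fixed $m$.

If $m\le3$, the exponent $1$ works. Indeed, put $y=a(1-a)$. Under \eqref{H} we would have
$\prod u_j\le(a+b)^m=(1+y)^m\le1+my/(1-y)<1+L$, contrary to \eqref{polar}.

Let $m\ge4$, and suppose that there is a sequence of counterexamples to \eqref{TZ} with
exponents in $[1,2)$ tending to $2$. They satisfy $\sum r_j<m$, hence \eqref{H} by
Theorem \ref{boundary}. A subsequence of the pairs $(P,a)$ converges, and the limit has
$\sum r_j^2\le m$. By Theorem \ref{zhang} the limit is $(z^n-1,1)$. Along this subsequence
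$q_j\to1$ and $x_j\to0$. In the notation of Lemma \ref{lvar}, it follows that
$\varepsilon\to0$ and
\[
ZK\to m\int t(1-t)^{m-2}=\frac1{m-1}.
\]
By \eqref{basic}, $A\le(2+o(1))\Lambda\le(2+o(1))\varepsilon$, and then
$\rho^{m+1}=o(\varepsilon)$ by (iii). Dividing (i) by $\varepsilon$ gives
$1\le(2+2/m)/(m-1)$, which is false.
\end{proof}

\noindent{\bf Conclusion.}
The Tang--Zhang conjecture holds for $n>10^6$. It also holds for $n\le5$, because the low
degree argument of \cite{Ta26,BM} needs only $\sum r_j\le m$. For $6\le n\le10^6$ we have
only Theorem \ref{additive} and Corollary \ref{lambda0}, and our proof of the latter gives
no value for $\lambda_0$. The threshold $10^6$ has not been optimized, but we have not been
able to remove it.

\section{Proofs of lemmas}\label{proofs}

\begin{proof}[Proof of Lemma \ref{lu}]
The identity follows from $|1-a\zeta|^2-|a-\zeta|^2=b(1-|\zeta|^2)$. The next two bounds
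follow from $s_j\le r_j$ and $2\log u\le u^2-1$. Since $br_j\le u_j+a$, we have
$u_j^2-1\le2\delta_j(u_j+1)$, so $u_j\le1+2\delta_j$.

By \eqref{polar}, $0<\log(1+L)\le2\Delta$ and $\log(1+L)\le bR\Delta\le2LR\Delta/m$. As
$\log(1+L)/L$ is decreasing, we get
\[
\frac{2\Delta}{e^{2\Delta}-1}\le\frac{\log(1+L)}L\le\frac{2R\Delta}m .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lhalf}]
Put $y_j=br_j-(1-a)$. Then $y_j\ge u_j-1\ge0$ and $\sum y_j\le bm-L=aL$. Let
$Y=\sum_{k\ge2}y_k$ and $\Omega=\sum_{k\ge2}\log u_k$. By \eqref{polar},
\[
Y\ge\Omega\ge\log\frac{1+L}{1+y_1}\ge\frac{L-y_1}{1+L}\ge\frac{Y+L(1-a)}{1+L}.
\]
Comparing the two ends gives $Y\ge1-a$. As $L\le1$, the last fraction is then at least
$(Y+1-a)/2$. On the other hand $br_k\le Y+1-a$ for $k\ge2$, so Lemma \ref{lu} gives
$\Omega\le(Y+1-a)\sum_{k\ge2}\delta_k$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lmom}]
Let $\tau=t/(1-t)$. By concavity of the logarithm,
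\[
\log\phi_j\ge\log(1-t+tr_j)-\frac{t\delta_j}{\phi_j}\ge t\log r_j-\tau\delta_j .
\]
So $\Phi\ge e^{-(\Lambda+\Delta)\tau}$. Since $dt=(1+\tau)^{-2}d\tau\ge e^{-2\tau}d\tau$,
the bound on $I$ follows.

From $\phi_j'/\phi_j\le s_j-1$ we get $g'\le-\beta g$. Put $M_k=\int t^kg$. Integration by
parts gives $\beta M_k\le kM_{k-1}$ for $k\ge1$. Hence
$I=M_0+\eta M_1\ge(\beta+\eta)M_1$. Using $\eta\le\beta$,
\begin{align*}
\int t\Phi&=M_1+\eta M_2\le\frac{\beta+2\eta}{\beta(\beta+\eta)}I\le\frac{3I}{2\beta},\\
\int t^2\Phi&=M_2+\eta M_3\le\frac{2(\beta+3\eta)}{\beta^2(\beta+\eta)}I
\le\frac{4I}{\beta^2}.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Lemma \ref{lpoint}]
Proposition \ref{defect} gives $\sum\omega_l\le1$. With $C=\prod_{l\ne j,k}c_l$, it also
gives $1-C\ge\frac12(1-C^2)\ge\frac12\sum_{l\ne j,k}\omega_l$. Since
$\Phi_{jk}-|F_{jk}|=\Phi(1-C)/(\phi_j\phi_k)$, the bound on $W^-$ follows.

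For $W_J^+$ we may assume, by continuity, that no $f_j$ vanishes. Write
$x_j=s_je^{i\psi_j}$. Projecting $1-t+tx_j$ on the direction $e^{i\psi_j/2}$ gives
$f_j\ge\phi_j|\cos(\psi_j/2)|$. Therefore
\[
s_j+\Re x_j=2s_j\cos^2(\psi_j/2)\le\frac{2s_jf_j}{\phi_j}.
\]
With all indices running over $J$, and using \eqref{jensen}, we obtain
\begin{align*}
\sum_{j<k}\frac{\alpha_{jk}}{f_jf_k}
&=\Big(\sum\frac{s_j}{f_j}\Big)^2-\Big|\sum\frac{x_j}{f_j}\Big|^2\\
&\le\Big(\sum\frac{s_j-\Re x_j}{f_j}\Big)\Big(\sum\frac{s_j+\Re x_j}{f_j}\Big)
\le m\sum\frac{d_j}{f_j}.
\end{align*}
Multiplying by $t|F|/m$ gives the first inequality for $W_J^+$. The equality follows from
$1-c_l^2=t(1-t)d_l/\phi_l^2$, and the last inequality from $td_l\le4ts_l\le4\phi_l$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lint}]
On $[0,\frac12]$ we have $t/(1-t)\le t+2t^2$. Lemmas \ref{lpoint} and \ref{lmom} give
\begin{equation}\label{head}
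\frac1I\int_0^{1/2}W^+\le1+\frac{1+\eta}\beta\Big(\frac32+\frac8\beta\Big).
\end{equation}
On $[\frac12,1]$ put $\theta=(1-t)/t\in[0,1]$ and $v_l=d_l/(1+s_l)^2\in[0,1]$. Then
$1-c_l^2=\theta d_l/(\theta+s_l)^2\ge\theta v_l$. Also
$\Phi_l'/\Phi_l\le\sum_{i\ne l}(s_i-1)\le1-\Delta$, and
$\Phi_l(\frac12)=2\Phi(\frac12)/(1+s_l)$. So Lemma \ref{lpoint} gives
\[
W^+\le2(2+\eta)\Phi(\tfrac12)\,te^{-(\Delta-1)(t-1/2)}
\sum_lv_l\prod_{i\ne l}\sqrt{1-\theta v_i}.
\]
The last sum is at most $-2\frac d{d\theta}\prod_i\sqrt{1-\theta v_i}$, so its integral
over $\theta\in[0,1]$ is at most $2$. Moreover $|dt|=t^2|d\theta|$ and
$2\Phi(\frac12)=(2+\eta)g(\frac12)$, while $g'\le-\beta g$ gives
$I\ge\int_0^{1/2}g\ge g(\frac12)(e^{\beta/2}-1)/\beta$. Hence
\begin{equation}\label{tail}
\frac1I\int_{1/2}^1W^+\le\frac{2\gamma\beta(2+\eta)^2}{e^{\beta/2}-1},\qquad
\gamma=\max_{1/2\le t\le1}t^3e^{-(\Delta-1)(t-1/2)} .
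\end{equation}

Let $\Delta\ge5$, so that $\eta\le\beta-5$. The right side of \eqref{head} is at most
$2.5+2/\beta-32/\beta^2\le2.54$. We have $\gamma\le27/(64e)<0.156$ and
$(1-e^{-\beta/2})^{-1}<1.09$. On $\beta\ge5$, the function $\beta(\beta-3)^2e^{-\beta/2}$
is largest at $(9+\sqrt{57})/2$, where it is below $3.7$. So the bound in \eqref{tail} is
at most $1.26$, and the total is at most $3.8$.

Let $\Delta\ge1$ and $\beta\ge40$. The right side of \eqref{head} is at most
$2.5+8/\beta$. The bound in \eqref{tail} is at most
$2\beta(\beta+1)^2/(e^{\beta/2}-1)\le1/\beta$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lcancel}]
Let $l\in J$, and take $i\ne l$ with $s_i\ge3\sqrt m$. We have
$\sum_{k\ne i,l}(s_i-s_k)\ge(m-2)s_i-m\ge m(s_i-3)$ and $\sum\phi_k\le m$. Keep in
$\varrho_l$ only the pairs containing $i$. The Cauchy--Schwarz inequality gives
\[
\frac{\varrho_l}2\ge\frac{t(s_i-3)^2}{2(1+ts_i)}\ge0.2495\min(ts_i^2,s_i)
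\ge\min(2.24\,mt,\ 0.74\sqrt m).
\]
Put $T=\sqrt m/(3s_1)\le\frac19$. For $t\le T$, since $s_1\le(m+1)/2$,
\[
\frac{ts_l}{1-t}\le\frac98\,ts_1\le\min(0.57\,mt,\ 0.38\sqrt m).
\]
By Lemma \ref{lpoint} and $\Phi\le1$, we get $W_J^+-W^-\le\max(1-1.67mt,0)$ on $[0,T]$.
This interval therefore contributes at most $1/(3.34m)$.

For $t\ge T$ we have $\eta t\ge0.33\sqrt m$, so $\Phi\le(1+\eta t)e^{-\eta t}\le m^{-4}$
and $W_J^+\le4m^{-3}$. The total is less than $0.3/m$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lvar}]
By \eqref{H}, $\sum r_j^2\le m+A$. Also $1-\kappa\le\varepsilon$ and
$1-a\le\varepsilon$. Hence
\[
\frac1m\sum_{j<k}|x_j-x_k|^2=Z\Big(1-\frac{m\kappa^2}{\sum r_j^2}\Big)
\le Z\Big(1-\kappa^2+\frac Am\Big)\le Z\Big(2\varepsilon+\frac Am\Big).
\]
Since $\sigma\Phi(1)\le\sigma^{m+1}\le\rho^{m+1}$, (i) follows from \eqref{origin}.

Next, $2\log u_j\le b(r_j^2-s_j^2)$, so (ii) follows from \eqref{polar}. It implies
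$B\ge m(1-L/2)\ge m(1-m\varepsilon/2)$. Together with $\sum s_j^2\le m+A-B$, this gives
(iii).

Finally, $f_l^2=1-t(1-s_l^2)-t(1-t)a^2r_l^2$ and $f_l\le\exp\frac12(f_l^2-1)$. Restoring
the two omitted indices costs at most a factor $e$, so
\[
|F_{jk}|\le\exp\Big(1-\frac t2(B-A)-\frac{t(1-t)}2Z\Big).
\]
Thus $t|F_{jk}|\le e\,te^{-tZ/4}$ on $[0,\frac12]$, and
$t|F_{jk}|\le e^{1-(B-A)/4}e^{-(1-t)Z/4}$ on $[\frac12,1]$. Integrating gives (iv).
\end{proof}

\end{document}
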